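# The A-polynomials of satellite knots of winding number zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schilder has conjectured that a knot of positive simplicial volume has an A-polynomial with an irreducible factor that is not a binomial. We prove the conjecture for every Whitehead double of every nontrivial knot. We also prove it for every satellite of a hyperbolic knot whose pattern has winding number zero, trivial Alexander polynomial and nonzero Kojima–Yamasaki function, and for every knot whose exterior has only one hyperbolic JSJ piece. In all these cases the A-polynomial has positive logarithmic Mahler measure. The full conjecture is not settled here.

## Introduction

A knot in $S^3$ is a *graph knot* if the JSJ decomposition of its exterior has no hyperbolic piece, that is, if its simplicial volume is zero. Schilder [17], building on the cabling formula of Ni and Zhang [16], showed that the A-polynomial of a graph knot is a product of binomials. He conjectured the converse. This would imply that the logarithmic Mahler measure of the A-polynomial vanishes exactly when the simplicial volume does.

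The conjecture is known for hyperbolic knots, so it is a question about satellites. If the winding number is nonzero, the curves of representations of the companion extend to the satellite by representations that are abelian on the pattern space [16]. If the winding number is zero this construction gives nothing. If the pattern is also unknotted, then the pattern knot contributes nothing either.

Schilder [17] gave formulas for winding number zero satellites whose companions are graph knots. Dunfield and Garoufalidis [8] and Boyer and Zhang [3] deduced from work of Kronheimer and Mrowka that the A-polynomial of a nontrivial knot is nontrivial. Baldwin and Sivek [1] showed that for a nontrivial knot other than a torus knot, the nonabelian factors cannot all be binomials of a single slope. To our knowledge, no earlier result produces a non-binomial factor for an unknotted pattern of winding number zero and a general hyperbolic companion.

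We give two constructions of such factors. Theorem A uses $SU(2)$ representations of the companion and applies to every nontrivial companion. Theorem B uses the cusp shape of the companion and applies to a large class of patterns. Theorem C supplies companions for Theorem B, and Corollary D combines Theorems A and C.

We do not prove the conjecture in general. For example, our arguments say nothing about a satellite of a hyperbolic knot whose pattern is a hyperbolic boundary link with unknotted components.

The formal statements require some conventions. All representations take values in $SL_2(\mathbb C)$, and $D(x)$ denotes the diagonal matrix with entries $x,x^{-1}$.

**0.1.** Let $K$ be a knot with exterior $E(K)$, meridian $\mu_K$ and longitude $\lambda_K$. Let $\mathcal P(K)\subset(\mathbb C^*)^2$ be the set of pairs $(M,L)$ that occur as the eigenvalues of $\mu_K$ and $\lambda_K$ on a common eigenvector, in some representation of $\pi_1E(K)$. If $M\ne\pm1$, the representation can be conjugated so that $\mu_K\mapsto D(M)$ and $\lambda_K\mapsto D(L)$.

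The set $\mathcal P(K)$ is constructible, and its Zariski closure has dimension one [7, 8]. Let $\mathcal A(K)$ be the union of the curves in this closure. The *A-polynomial* $A_K$ is the primitive integer polynomial defining $\mathcal A(K)$; we retain the factor $L-1$. The sets $\mathcal P(K)$ and $\mathcal A(K)$ differ by finitely many points. Both are invariant under $(M,L)\mapsto(-M,L)$.

**0.2.** An irreducible component of $\mathcal A(K)$ is *binomial* if it has the form $M^aL^b=c$, with $a,b$ coprime integers. In that case $c$ is a root of unity, because the roots of the edge polynomials of $A_K$ are roots of unity [7].

An integer polynomial of logarithmic Mahler measure zero is, up to a signed monomial, a product of cyclotomic polynomials evaluated at monomials [2]. Hence a non-binomial component forces the logarithmic Mahler measure of $A_K$ to be positive.

**0.3.** A *pattern* is a nonsplit oriented link $P\cup C$ of two components with $C$ unknotted. Its *winding number* is $w=\operatorname{lk}(P,C)$. If $X$ is the exterior of the link and $J$ is a knot, the satellite $K=P(J)$ has exterior $X\cup E(J)$, where
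$$\mu_J=\lambda_C,\qquad \lambda_J=\mu_C,\qquad \mu_K=\mu_P,\qquad \lambda_K=\lambda_P .$$
The group $H_1(X)$ is free on $\mu_P,\mu_C$, and in it $\lambda_C=w\mu_P$ and $\lambda_P=w\mu_C$.

**0.4.** We use the following description of the JSJ decomposition of a nontrivial knot $K$; see Budney [4]. The *outer piece*, which contains $\partial E(K)$, is the exterior of a link $P\cup C_1\cup\dots\cup C_k$, where $k\ge0$ and $C_1\cup\dots\cup C_k$ is an unlink. The exteriors of nontrivial knots $J_1,\dots,J_k$, the *companions* of $K$, are attached to it as in 0.3. Thus $K$ is a satellite of $J_i$ with winding number $\operatorname{lk}(P,C_i)$.

The outer piece is hyperbolic or Seifert fibered. In the second case $K$ is a torus knot, a cable knot or a connected sum, and all these winding numbers are nonzero.

**0.5.** Suppose that a pattern has $w=0$ and that the Alexander polynomial $\Delta_P$ is $1$. Let $\widetilde X$ be the infinite cyclic cover of $X$ defined by linking number with $P$. The infinite cyclic cover of $E(P)$ is acyclic, and $C$ lifts to it. Hence $H_1(\widetilde X)$ is a free $\mathbb Z[t^{\pm1}]$-module of rank one, generated by a lift of $\mu_C$. In this module
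$$\lambda_C=\eta(t)\,\mu_C$$
for some $\eta\in\mathbb Z[t^{\pm1}]$. This is the *$\eta$-function* of Kojima and Yamasaki [13].

Its coefficients are the linking numbers of a lift of $\lambda_C$ with the lifts of $C$. Therefore $\eta(t)=\eta(t^{-1})$ and $\eta(1)=0$. The function is nonzero whenever the Sato–Levine invariant of $P\cup C$ is nonzero [6].

**0.6.** We say that a knot $K$ has a *cusp branch* if there are a sign $\epsilon$ and a holomorphic germ $v$, with $v(0)=0$ and $v'(0)\notin\mathbb R$, such that $(e^u,\epsilon e^{v(u)})\in\mathcal A(K)$ for all small $u$. On a binomial curve $v'(0)$ would be rational, so a cusp branch lies on a non-binomial component.

We can now state the results.

**Theorem A.** *Let $K$ be a Whitehead double of a nontrivial knot, with either clasp and any number of twists. Then $\mathcal A(K)$ has a non-binomial component.*

The proof is in Section 1.

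**Theorem B.** *Let $P\cup C$ be a pattern of winding number zero with $\Delta_P=1$ and $\eta\ne0$. If $J$ has a cusp branch, and in particular if $J$ is hyperbolic, then $\mathcal A(P(J))$ has a non-binomial component.*

The proof is in Section 3 and rests on a deformation result from Section 2.

**Theorem C.** *If the outer piece of $K$ is hyperbolic and all companions of $K$ are graph knots, then $K$ has a cusp branch. So does every satellite of $K$ of nonzero winding number.*

This is proved in Section 4, together with the following consequence of Theorems A and C.

**Corollary D.** *Let $K$ be a knot that is not a graph knot. Suppose that whenever $J$ is $K$ or an iterated companion of $K$, and $J'$ is a companion of $J$ that is not a graph knot, either $J$ has nonzero winding number about $J'$ or $J$ is a Whitehead double of $J'$. Then $\mathcal A(K)$ has a non-binomial component, and $A_K$ has positive logarithmic Mahler measure.*

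By 0.4, the hypothesis holds if $E(K)$ has exactly one hyperbolic piece. It also holds for every non-graph knot built from torus knots and hyperbolic knots by any sequence of cablings, connected sums, Whitehead doublings and Mazur doublings.

## 1. Whitehead doubles

This section is devoted to Theorem A. We start with a criterion that will also be used for Theorem B.

**1.1 Lemma.** *Let $(M_j,L_j)$ be a sequence in $\mathcal P(K)$. Suppose that $L_j\ne1$, that $L_j\to1$, and that $|M_j|$ tends to a limit in $(0,\infty]$ other than $1$. Then $\mathcal A(K)$ has a non-binomial component.*

*Proof.* After passing to a subsequence, the points are distinct and lie on one component of $\mathcal A(K)$. Suppose that this component is $M^aL^b=c$. Since $|c|=1$ by 0.2, we have $|M_j|^a\to1$, and so $a=0$. Then $L$ is constant on the component, which is impossible. ∎

**1.2 Lemma.** *Let $J$ be a nontrivial knot and $n$ an integer. There is a sequence $(m_j,l_j)$ in $\mathcal P(J)$ such that $m_j$ converges to some $m_0\in\mathbb C^*\setminus\{\pm1\}$, while $y_j=l_jm_j^{\,n}$ converges to $1$ or $-1$ and satisfies $y_j^2\neq1$.*

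*Proof.* Let $Q$ be the set of $(\phi,\psi)\in[0,\pi]\times\mathbb R/2\pi\mathbb Z$ for which some $SU(2)$ representation sends $\mu_J$ to $D(e^{i\phi})$ and $\lambda_J$ to $D(e^{i\psi})$. Zentner [18, Theorem 7.1], extending Kronheimer and Mrowka [14], proved that $Q$ contains an embedded circle $\gamma$ that is homologically nontrivial in this annulus.

An abelian $SU(2)$ representation can be a limit of irreducible ones only if $\Delta_J(e^{2i\phi})=0$, by Klassen [12]. A representation with $\phi\in\{0,\pi\}$ is central, and $\Delta_J(1)\ne0$. By compactness, all representations with $\phi$ near $0$ or $\pi$ are therefore abelian. So near the boundary of the annulus, $Q$ consists of two half-open segments of the line $\psi=0$. An embedded circle cannot pass through the endpoint of such a segment. Hence $0<\phi<\pi$ on $\gamma$.

The map $\psi+n\phi:\gamma\to\mathbb R/2\pi\mathbb Z$ has nonzero degree. The preimage of $\{0,\pi\}$ is thus a nonempty proper closed subset of $\gamma$. Choose a sequence in its complement converging to a point of it. ∎

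**1.3.** Let $W$ be the exterior of the Whitehead link, which is the two-bridge link of type $(8,3)$. Its group is generated by meridians $a,b$ of the two components; see [5]. Put $b_+=aba^{-1}$ and $b_-=a^{-1}ba$. Up to orientation, the longitudes commuting with $b$ and $a$ are
$$\lambda_b=b_+b^{-1}b_-b^{-1},\qquad \lambda_a=b\,b_+^{-1}b^{-1}b_+ ,$$
and $b\lambda_b=\lambda_bb$ is a defining relation.

**1.4 Lemma.** *Let $m,y\in\mathbb C^*$ satisfy $y^2\ne1$ and $y^2m\ne-1$. Put*
$$\delta=y-y^{-1},\qquad z=\frac{y(m-1)}{\delta\,(1+y^2m)} .$$
*There is a representation $\rho$ of $\pi_1W$ with $\rho(b)=D(y)$ and $\rho(\lambda_b)=D(m)$, and with*
$$(\operatorname{tr}\rho(a))^2=\frac{(m+1)^2(1+z)}{m},\qquad \operatorname{tr}\rho(\lambda_a)=2+\delta^4z(1+z).$$

*Proof.* Choose $s$ with $ms^2=1+z$, and assign
$$a\mapsto\begin{pmatrix}ms&1\\ z&s\end{pmatrix},\qquad b\mapsto D(y).$$
Both matrices have determinant one. Put $f=y+\delta z$ and $g=y^{-1}-\delta z$. Then
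$$b_+\mapsto\begin{pmatrix}f&-\delta ms\\ \delta zs&g\end{pmatrix},\qquad
b_-\mapsto\begin{pmatrix}f&\delta s\\ -\delta zms&g\end{pmatrix}.$$
We have $fg=1-\delta^2z(1+z)$, and the definition of $z$ says that $f=y^2mg$.

The off-diagonal entries of the image of $b_+b^{-1}b_-$ are $\delta sy^{-1}(f-y^2mg)$ and $\delta zsy^{-1}(f-y^2mg)$, so both vanish. Its upper left entry is
$$y^{-1}f^2+ym\,\delta^2z(1+z)=y^{-1}f^2+ym(1-fg)=ym .$$
Thus $\lambda_b\mapsto D(m)$. This commutes with $D(y)$, so the assignment defines a representation.

The trace of $\rho(a)$ is $(m+1)s$, which gives the first formula. For any $G\in SL_2(\mathbb C)$ we have
$$\operatorname{tr}\bigl(D(y)\,G\,D(y)^{-1}G^{-1}\bigr)=2-\delta^2G_{12}G_{21}.$$
For $G=\rho(b_+)^{-1}$ the product $G_{12}G_{21}$ equals $-\delta^2z(1+z)$. This gives the second formula. ∎

*Proof of Theorem A.* Let $K$ be a Whitehead double of the nontrivial knot $J$. Then $E(K)=W\cup E(J)$, where $\mu_K=a^{\pm1}$ and $\lambda_K=\lambda_a^{\pm1}$. On the common torus,
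$$\lambda_b=\mu_J^{\pm1},\qquad b=(\lambda_J\mu_J^{\,n})^{\pm1}$$
for some integer $n$. The signs are independent; they and $n$ account for the clasp, the orientations and the twisting.

Lemma 1.2 gives representations of $\pi_1E(J)$ that send $\lambda_b$ to $D(m_j)$ and $b$ to $D(y_j)$, after inverting $m_j$ or $y_j$ if necessary. Here $m_j\to m_0\ne\pm1$, $y_j\to y_0=\pm1$ and $y_j^2\ne1$. For large $j$ we have $y_j^2m_j\ne-1$. The representation of $\pi_1W$ supplied by Lemma 1.4 then agrees with that of $\pi_1E(J)$ on the common torus. Together they define a representation $\rho_j$ of $\pi_1E(K)$.

In the notation of Lemma 1.4, $\delta_j\ne0$ and $\delta_j\to0$, while
$$\delta_jz_j\longrightarrow\frac{y_0(m_0-1)}{m_0+1}\ne0 .$$
Hence $z_j\to\infty$. Since $m_0\neq-1$, it follows that $\operatorname{tr}\rho_j(a)\to\infty$. On the other hand,
$$\operatorname{tr}\rho_j(\lambda_a)-2=\delta_j^2\,(\delta_jz_j)(\delta_j+\delta_jz_j)$$
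tends to zero and is nonzero for large $j$.

We obtain points $(M_j,L_j)\in\mathcal P(K)$ with $|M_j|\to\infty$, $L_j\to1$ and $L_j\ne1$. Lemma 1.1 completes the proof. ∎

## 2. Deforming reducible representations of a pattern

Throughout this section $P\cup C$ is a pattern with $w=0$ and $\Delta_P=1$. We write $X$ for its exterior, $T_P$ and $T_C$ for the boundary tori, and $\pi$ for $\pi_1X$. Our aim is Proposition 2.4, which describes the representations near a reducible one that is parabolic on $T_C$. The method is adapted from the work of Heusener, Porti and Suárez Peiró on knot groups [11].

**2.1.** Let $\pi_0\subset\pi$ be the kernel of linking number with $P$. By 0.5, each $g\in\pi_0$ has homology class $f_g(t)\mu_C$ in $H_1(\widetilde X)$, where $t$ acts as conjugation by $\mu_P$. For $M\in\mathbb C^*$, the formulas
$$\mu_P\mapsto D(M),\qquad g\mapsto\begin{pmatrix}1&f_g(M^2)\\0&1\end{pmatrix}\quad(g\in\pi_0)$$
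therefore define a representation of $\pi$.

Fix a sign $\epsilon$. Multiply this representation by the character that takes $\mu_P$ to $1$ and $\mu_C$ to $\epsilon$, and call the result $\rho_M$. Both longitudes are null-homologous in $X$, so
$$\rho_M(\mu_C)=\epsilon\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho_M(\lambda_C)=\begin{pmatrix}1&\eta(M^2)\\0&1\end{pmatrix}.$$
If $M^2\ne1$, then $\rho_M(\lambda_P)=I$, since this matrix is unipotent and commutes with $D(M)$.

**2.2.** For $t\in\mathbb C^*\setminus\{1\}$, let $\mathbb C_t$ be the $\pi$-module on which $\pi_0$ acts trivially and $\mu_P$ acts as multiplication by $t$. All the groups $H^i(\pi/\pi_0;\mathbb C_t)$ vanish. Restriction to $\pi_0$ therefore identifies $H^1(X;\mathbb C_t)$ with the space of equivariant homomorphisms $H_1(\widetilde X)\to\mathbb C_t$. By 0.5 this space is one-dimensional, and a cocycle representing a nonzero class is nonzero on $\mu_C$.

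**2.3.** Fix $M_0$ such that $t_0=M_0^2$ satisfies $t_0\ne1$ and $\eta(t_0)\ne0$. Put $\rho=\rho_{M_0}$, and let $\mathfrak g$ be $\mathfrak{sl}_2(\mathbb C)$ with the adjoint action through $\rho$.

On each boundary torus $T$, the space $H^0(T;\mathfrak g)$ has dimension one. Duality and $\chi(T)=0$ give $\dim H^2(T;\mathfrak g)=1$ and $\dim H^1(T;\mathfrak g)=2$. The space of cocycles thus has dimension four.

The representations of $\pi_1T_P$ near $\rho$ form a complex $4$-manifold. On it, the eigenvalue $M$ of $\mu_P$ near $M_0$ and the corresponding eigenvalue $L$ of $\lambda_P$ are conjugation-invariant holomorphic functions with independent differentials.

The representations of $\pi_1T_C$ near $\rho$ have the form
$$\lambda_C\mapsto\exp N,\qquad \mu_C\mapsto\epsilon\exp(\tau N),$$
where $N$ is near a nonzero nilpotent matrix and $\tau$ is near $1/\eta(t_0)$. They too form a complex $4$-manifold. On it, $\sigma=-\det N$ and $\tau$ are conjugation-invariant holomorphic functions with independent differentials.

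It follows that the representation scheme of each torus is smooth at $\rho$. It also follows that $(dM,dL)$ and $(d\sigma,d\tau)$ identify $H^1(T_P;\mathfrak g)$ and $H^1(T_C;\mathfrak g)$, respectively, with $\mathbb C^2$.

**2.4 Proposition.** *In the situation of 2.3, suppose also that $\eta'(t_0)\ne0$. Then there is a complex surface $S$ of representations of $\pi$, passing through $\rho$, with the following properties.*

1. *Each of $(\sigma,\tau)$ and $(M,L)$ is a holomorphic coordinate system on $S$.*
2. *At a point of $S$, we have $L=1$ if and only if $\sigma=0$.*

*Proof.* We first show that $H^1(X;\mathfrak g)$ has dimension two. Let $\mathfrak n\subset\mathfrak b\subset\mathfrak g$ be the submodules of strictly upper triangular and upper triangular matrices. Then
$$\mathfrak n\cong\mathbb C_{t_0},\qquad \mathfrak b/\mathfrak n\cong\mathbb C,\qquad \mathfrak g/\mathfrak b\cong\mathbb C_{1/t_0}.$$
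No nonzero element of $\mathfrak g$ commutes with both $\rho(\mu_P)$ and $\rho(\mu_C)$, so $H^0(X;\mathfrak g)=H^0(X;\mathfrak b)=0$. The connecting map $H^0(X;\mathbb C)\to H^1(X;\mathfrak n)$ is therefore injective, and by 2.2 it is an isomorphism. Hence $H^1(X;\mathfrak b)$ injects into $H^1(X;\mathbb C)$.

Let $h:\pi\to\mathbb C$ be in the image. Then $h$ is the diagonal part of an upper triangular first-order deformation of $\rho$. Two upper triangular elements of $SL_2$ with first rows $(x_1,d_1)$ and $(x_2,d_2)$ commute exactly when
$$d_1(x_2-x_2^{-1})=d_2(x_1-x_1^{-1}).$$
Applied to the deformed images of $\lambda_C$ and $\mu_C$, this gives $\eta(t_0)h(\mu_C)=h(\lambda_C)$. The right side is zero because $w=0$. So $h(\mu_C)=0$, and $\dim H^1(X;\mathfrak b)\le1$. By 2.2 it follows that $\dim H^1(X;\mathfrak g)\le2$.

By Poincaré–Lefschetz duality, the image of $H^1(X;\mathfrak g)$ in the four-dimensional space $H^1(\partial X;\mathfrak g)$ is Lagrangian for the cup product form. Hence $\dim H^1(X;\mathfrak g)=2$. Moreover, the map $H^1(X;\mathfrak g)\to H^1(X;\mathfrak g/\mathfrak b)$ is nonzero.

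Next we restrict to the boundary tori. Let $\zeta_1$ be the cocycle tangent to the curve $M\mapsto\rho_M$. Along this curve $\sigma=0$ and $\tau=1/\eta(M^2)$. Since $\eta'(t_0)\neq0$, we have $d\sigma(\zeta_1)=0$ and $d\tau(\zeta_1)\ne0$.

Let $\zeta_2$ be a cocycle with nonzero class in $H^1(X;\mathfrak g/\mathfrak b)$. By 2.2, the lower left entry $c$ of $\zeta_2(\mu_C)$ is nonzero. The derivative of the trace of $\mu_C$ along $\zeta_2$ is
$$\operatorname{tr}\bigl(\zeta_2(\mu_C)\rho(\mu_C)\bigr)=\epsilon c\ne0 .$$
This trace function equals $2\epsilon\cosh(\tau\sqrt\sigma)$, whose differential at $\sigma=0$ is $\epsilon\tau^2d\sigma$. Hence $d\sigma(\zeta_2)\ne0$. The restriction $H^1(X;\mathfrak g)\to H^1(T_C;\mathfrak g)$ is therefore an isomorphism.

In particular, the cup product form of $T_C$ pulls back to a nondegenerate form on $H^1(X;\mathfrak g)$. By the Lagrangian property, the form of $T_P$ pulls back to its negative. So the restriction $H^1(X;\mathfrak g)\to H^1(T_P;\mathfrak g)$ is also an isomorphism.

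We now show that the representation scheme of $\pi$ is smooth at $\rho$. Since $\chi(X)=0$, we have $\dim H^2(X;\mathfrak g)=2$. The restriction $H^2(X;\mathfrak g)\to H^2(\partial X;\mathfrak g)$ is surjective, because $H^3(X,\partial X;\mathfrak g)$ is dual to $H^0(X;\mathfrak g)=0$. Its target has dimension two, so it is injective.

The obstruction to lifting a deformation of $\rho$ across a small extension of Artinian local $\mathbb C$-algebras lies in $H^2(\pi;\mathfrak g)\subset H^2(X;\mathfrak g)$. It is natural under restriction, and it vanishes on each boundary torus by the smoothness noted in 2.3. Thus every obstruction vanishes, and the scheme is smooth at $\rho$.

Choose a complex surface $S$ in this scheme that contains the curve $\rho_M$ near $\rho$ and has tangent plane spanned by $\zeta_1,\zeta_2$. After shrinking $S$, assertion (1) follows from the two restriction isomorphisms and 2.3. The subsets $\{\sigma=0\}$ and $\{L=1\}$ of $S$ are smooth curves, and by 2.1 both contain the curve $\rho_M$. After shrinking again they coincide, which is (2). ∎

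## 3. Patterns with nonzero $\eta$-function

To prove Theorem B, we choose a reducible representation of the pattern that matches the cusp shape of the companion. The key point is that the cusp shape is not real, whereas $\eta$ is real on the unit circle.

**3.1 Lemma.** *Suppose that $\eta\neq0$ and that $\kappa\in\mathbb C\setminus\mathbb R$. Then there is $t_0\in\mathbb C^*$ with $\eta(t_0)=\kappa$, $\eta'(t_0)\ne0$ and $|t_0|\ne1$.*

*Proof.* By 0.5, $\eta(t)=p(t+t^{-1})$ for a real polynomial $p$ with $p(2)=0$. Since $p\neq0$, its degree $d$ is positive.

Suppose that every root of $p-\kappa$ is multiple. Then these roots account for at least $d/2$ zeros of $p'$, counted with multiplicity. The roots of $p-\bar\kappa$ account for at least $d/2$ further zeros. This is impossible, because $p'$ has degree $d-1$.

So $p-\kappa$ has a simple root $s_0$, and $s_0$ is not real. Solve $t_0+t_0^{-1}=s_0$. Then $|t_0|\ne1$, and $\eta'(t_0)=p'(s_0)(1-t_0^{-2})\ne0$. ∎

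*Proof of Theorem B.* Let $(e^u,\epsilon e^{v(u)})$ be a cusp branch of $J$, and put $\tau_0=v'(0)$. (A hyperbolic knot has such a branch by Neumann and Zagier [15]; see 4.3.) Apply Lemma 3.1 with $\kappa=1/\tau_0$, and choose $M_0$ with $M_0^2=t_0$. Let $S$ be the surface given by Proposition 2.4 for this $M_0$ and this $\epsilon$. Its base point has coordinates $(\sigma,\tau)=(0,\tau_0)$ and $(M,L)=(M_0,1)$.

For small $u\ne0$, let $\rho^u\in S$ be the representation with
$$\sigma=u^2,\qquad \tau=v(u)/u .$$
The matrix $N$ of 2.3 then has eigenvalues $\pm u$. After conjugation, $\rho^u$ therefore sends $\mu_J=\lambda_C$ to $D(e^u)$ and $\lambda_J=\mu_C$ to $D(\epsilon e^{v(u)})$.

By 0.1, for all but finitely many such $u$ there is a representation of $\pi_1E(J)$ with the same peripheral values. Thus $\rho^u$ extends to the group of $K=P(J)$, and its coordinates $(M,L)$ give a point of $\mathcal P(K)$.

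As $u\to0$, these points tend to $(M_0,1)$, and $|M_0|\ne1$. They satisfy $L\ne1$ by Proposition 2.4(2), since $\sigma\ne0$. Lemma 1.1 now applies. ∎

## 4. Cusp branches and nonzero winding numbers

It remains to prove Theorem C and Corollary D. The first lemma is the abelian extension used by Ni and Zhang [16]. The second records a property of graph knots of the kind exploited by Schilder [17].

**4.1 Lemma.** *Let $K=P(J)$ have winding number $w\ne0$. If $\mathcal A(J)$ has a non-binomial component, so does $\mathcal A(K)$. If $J$ has a cusp branch, so does $K$.*

*Proof.* Suppose that $(M^w,l)\in\mathcal P(J)$ and $M^w\ne\pm1$. The representation of $H_1(X)$ given by $\mu_P\mapsto D(M)$ and $\mu_C\mapsto D(l)$ agrees on $T_C$ with a representation of $\pi_1E(J)$. Hence $(M,l^w)\in\mathcal P(K)$.

The maps $(M,l)\mapsto(M^w,l)$ and $(M,l)\mapsto(M,l^w)$ are isogenies. Images of binomial curves under isogenies are binomial, as are the components of their preimages. This proves the first assertion.

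A cusp branch $(e^u,\epsilon e^{v(u)})$ of $J$ gives the branch $(e^u,\epsilon^we^{wv(wu)})$ of $K$. The derivative of $wv(wu)$ at zero is $w^2v'(0)$, which is not real. ∎

**4.2 Lemma.** *For each nontrivial graph knot $J$ there are an integer $r$ with $|r|\ge6$ and a sign $\epsilon$ with the following property. For every $A\in SL_2(\mathbb C)$ of infinite order, some representation sends $\mu_J$ to $A$ and $\lambda_J$ to $\epsilon A^{-r}$.*

*Proof.* First let $J$ be a torus knot, with group $\langle x,y\mid x^p=y^q\rangle$ and $p,q\ge2$ coprime. We may take $\mu_J=x^iy^j$ with $iq+jp=1$. Then $\lambda_J=(x^p\mu_J^{-pq})^{\pm1}$.

Put $\xi=e^{\pi\sqrt{-1}/p}$ and $\zeta=e^{\pi\sqrt{-1}/q}$. For each $z\in\mathbb C$, the assignment
$$x\mapsto\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}\zeta&0\\z&\zeta^{-1}\end{pmatrix}$$
is a representation with $x^p\mapsto-I$. The trace of $\mu_J$ is an affine function of $z$. The coefficient of $z$ is
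$$\frac{\xi^i-\xi^{-i}}{\xi-\xi^{-1}}\cdot\frac{\zeta^j-\zeta^{-j}}{\zeta-\zeta^{-1}},$$
which is nonzero because $p\nmid i$ and $q\nmid j$. So every trace occurs.

The image of $\mu_J$ is not central, because $\mu_J$ normally generates the group. For a suitable $z$ it is therefore conjugate to $A$. The lemma holds with $r=\pm pq$ and $\epsilon=-1$.

By 0.4, any other nontrivial graph knot is a satellite, with winding number $w\ne0$, of a nontrivial graph knot $J'$ with fewer JSJ pieces. By induction the lemma holds for $J'$, say with $(r,\epsilon)$. Apply it to $A^w$. Extend the resulting representation over the pattern space by the abelian representation $\mu_P\mapsto A$, $\mu_C\mapsto\epsilon A^{-rw}$. This proves the lemma for $J$ with $(rw^2,\epsilon^w)$. ∎

**4.3.** We need two facts about hyperbolic $3$-manifolds of finite volume.

First, if such a manifold has at least two cusps, then any two slopes on one cusp that give non-hyperbolic fillings have distance at most $5$. This combines Gordon's theorem on toroidal fillings [9] with the bounds for essential spheres, disks and annuli collected in [10].

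Second, let $Y$ be such a manifold with one cusp, and let $\mu,\lambda$ be a peripheral basis. By Thurston and Neumann–Zagier [15], a lift of the holonomy belongs to a holomorphic family $\rho_u$ of representations in which $\mu$ and $\lambda$ have eigenvalues $\pm e^u$ and $\pm e^{v(u)}$. Here $v(0)=0$, and $v'(0)$ is the cusp shape, which is not real.

*Proof of Theorem C.* Let $X$ be the outer piece of $K$, and use the notation of 0.4. Let $(r_i,\epsilon_i)$ be given by Lemma 4.2 for $J_i$. The slopes $\lambda_{J_i}$ and $\mu_{J_i}^{r_i}\lambda_{J_i}$ have distance at least $6$.

Fill the tori $\partial E(J_i)$ of $X$ one at a time. Before each filling at least two cusps remain, so by 4.3 we can choose one of the two slopes so that the result is hyperbolic. We arrive at a one-cusped hyperbolic manifold $Y$. Pull its family $\rho_u$ back to $\pi_1X$.

Let $\mathcal I$ be the set of $i$ for which $\lambda_{J_i}$ is nontrivial in $\pi_1Y$. For $i\in\mathcal I$ the second slope was filled, so
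$$\rho_u(\lambda_{J_i})=\rho_u(\mu_{J_i})^{-r_i},$$
and $\mu_{J_i}$ is nontrivial in $\pi_1Y$. Since $\pi_1Y$ is torsion-free and $\rho_0$ is faithful, $\rho_0(\mu_{J_i})$ has infinite order. The same is then true of $\rho_u(\mu_{J_i})$ for all small $u$ outside a countable set.

Multiply $\rho_u$ by the character of $H_1(X)$ that takes $\mu_{C_i}=\lambda_{J_i}$ to $\epsilon_i$ for $i\in\mathcal I$, and takes $\mu_P$ and the remaining $\mu_{C_i}$ to $1$. Because the $C_i$ form an unlink, each $\mu_{J_i}=\lambda_{C_i}$ is homologous to a multiple of $\mu_P$. Its image is therefore unchanged.

For $u$ outside the countable set, the resulting representation extends over $E(J_i)$ for $i\in\mathcal I$, by Lemma 4.2. For $i\notin\mathcal I$ it sends $\lambda_{J_i}$ to $I$, and so extends over $E(J_i)$ as an abelian representation.

Hence $(\pm e^u,\pm e^{v(u)})\in\mathcal P(K)$ for all these $u$, with signs independent of $u$. Taking the closure and using the symmetry in 0.1, we obtain a cusp branch of $K$. The statement about satellites follows from Lemma 4.1. ∎

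*Proof of Corollary D.* We use induction on the number of JSJ pieces of $E(K)$.

If every companion of $K$ is a graph knot, then the outer piece is hyperbolic, since $K$ is not a graph knot. Theorem C and 0.6 give a non-binomial component.

Otherwise let $J'$ be a companion that is not a graph knot. If $K$ is a Whitehead double of $J'$, apply Theorem A. If not, the winding number of $K$ about $J'$ is nonzero. The knot $J'$ satisfies the hypothesis and has fewer JSJ pieces, so $\mathcal A(J')$ has a non-binomial component. By Lemma 4.1, so does $\mathcal A(K)$.

The assertion about Mahler measure follows from 0.2. ∎
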